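\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks,linkcolor=black,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\CD}{\mathrm{CD}}
\newcommand{\tm}{\widetilde m}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Leb}{Leb}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A $\CD(K,N)$ space that is not a limit of Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We ask whether a metric measure space with Ricci curvature bounded
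  below in the sense of Lott, Sturm and Villani can be approximated by
  smooth spaces, if Finsler manifolds are counted as smooth. The answer
  is negative. For every $K\in\R$ and $N>3$ we construct a compact
  $\CD(K,N)$ space that is not a limit of weighted Finsler manifolds of
  any dimensions with any uniform lower Ricci bound. It is not even a
  limit of essentially non-branching spaces with such a bound. The
  example is the quotient of a weighted pyramid in a normed space by a
  quarter turn.
\end{abstract}

\maketitle

\section{Introduction}

The curvature-dimension condition $\CD(K,N)$ of Lott--Villani \cite{LV}
and Sturm \cite{St} agrees with a lower Ricci bound on smooth spaces and
passes to measured Gromov--Hausdorff limits. Hence it holds on every
limit of smooth spaces with that bound. This paper is about the converse
question, whether every $\CD(K,N)$ space can be smoothed while keeping
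its Ricci curvature bounded below.

If smooth means Riemannian, the answer has been known since the early
days of the theory. Every $n$-dimensional normed space satisfies
$\CD(0,n)$, but by the splitting theorem of Cheeger and Colding
\cite{CC} only the Euclidean ones are Riemannian Ricci limits. See the
discussions in \cite{Lott}, \cite[Section 7.3]{OhSurvey} and
\cite[Conclusions and open problems]{Vil}. This counterexample only
shows that the class of smooth models was too small. Ohta \cite{Oh}
proved that on a Finsler manifold with a smooth measure, $\CD(K,N)$ is
equivalent to the bound $\Ric_N\geq K$ on the weighted Ricci curvature,
and every norm is a limit of smooth strongly convex ones. The question
that remains is whether every $\CD(K,N)$ space is a limit of
\emph{Finsler} manifolds with weighted Ricci curvature bounded below.

There is also a weaker question. Central results of the theory, such as
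the globalization theorem of Cavalletti and Milman \cite{CM}, are proved
for spaces that are essentially non-branching in the sense of Rajala and
Sturm \cite{RS}. This class contains the reversible Finsler manifolds,
the RCD spaces and the strong $\CD(K,\infty)$ spaces. One may ask whether
it is dense among all CD spaces.

The closest earlier results concern the effects of branching. Ohta
\cite{OhBranch} gave branching examples of positive curvature. Rajala
\cite{Raj} found subsets of $(\R^2,\ell^\infty)$ that satisfy $\CD(0,4)$
locally but not globally. Magnabosco \cite{Mag} used Rajala's method to
construct a $\CD(0,\infty)$ space of non-constant dimension in which
optimal maps may fail to exist. However, branching can appear in the
limit of smooth spaces, as $(\R^2,\ell^\infty)$ shows, so it is not by
itself an obstruction to approximation. To our knowledge both questions
were open.

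We answer them in the negative, even if the approximating spaces may have
a worse curvature bound and unbounded dimension (see Theorems
\ref{thm:CD} and \ref{thm:nonsmooth} below).

\begin{theorem}\label{thm:main1}
  Let $K\in\R$ and $N>3$. There is a compact geodesic $\CD(K,N)$ space
  $(X,d,m)$, homeomorphic to the closed three-dimensional ball and with
  $m$ of full support, such that for every $K'\in\R$ the following holds.
  \begin{itemize}
  \item[(i)] $X$ is not a measured Gromov--Hausdorff limit of compact
    weighted Finsler manifolds with $\Ric_\infty\geq K'$, reversible or
    not, of any dimensions.
  \item[(ii)] $X$ is not a limit of essentially non-branching
    $\CD(K',\infty)$ spaces, either in the measured Gromov--Hausdorff
    sense or in the weaker pointed measured Gromov sense.
  \end{itemize}
\end{theorem}

If the example is allowed to depend on $K'$, two dimensions suffice.

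\begin{theorem}\label{thm:main2}
  Let $K,K'\in\R$ and $N>2$. There is a compact geodesic $\CD(K,N)$
  space, homeomorphic to the closed disc, for which {\rm(i)} and
  {\rm(ii)} hold with this $K'$.
\end{theorem}

The space in Theorem \ref{thm:main2} is a piece of a cone of angle
$\pi/2$. It is the quotient of the square $[-1,1]^2$, with the
$\ell^\infty$ distance and a weight close to $1$, by a quarter turn. The
space in Theorem \ref{thm:main1} is the quotient of a pyramid over this
square, which repeats the same geometry at all small scales. We choose
the weight so that the total mass of the vertical segment $\{x=c\}$ is
not log-concave in $c$. Moving a vertical strip horizontally then
violates $\CD(0,\infty)$ on the square.

The point is that this transport is invisible in the quotient. Optimal
transport there is optimal transport between symmetric measures on the
square. A vertical segment crosses its rotated copy, and in an optimal
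plan mass moving horizontally cannot cross mass moving vertically. So
every vertical segment contains a point that is avoided by the mass
moving horizontally. Since $\ell^\infty$ midpoints are not unique, we can
stretch the midpoint measure towards this point from both sides, and this
gains more entropy than the weight loses. On the other hand, a curvature
bound on a non-branching space is a local property. Spaces of this kind
that approximate the quotient can be unfolded along the strip, and then
they do see the bad transport.

As a by-product, the pyramid satisfies no $\CD(K',\infty)$ condition,
although its quotient by a group of order four is positively curved, see
Remark \ref{rem:cover}. We point out two limits of our results. The
obstruction involves the reference measure, and we claim nothing about
the bare metric spaces. Moreover, our examples are not RCD spaces, so they
do not decide whether RCD spaces are limits of Riemannian manifolds.

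\medskip

Section \ref{sec:construction} fixes the terminology and defines the
examples. In Section \ref{sec:CD} we verify the curvature-dimension
condition. Section \ref{sec:obstruction} contains the obstruction to
smoothing and completes the proofs of both theorems.

\section{Construction of the spaces}\label{sec:construction}

\subsection{Preliminaries}

A metric measure space $(Y,d,m)$ is a complete separable metric space
with a Borel measure that is finite on bounded sets. Unless another cost
is named, optimality of couplings refers to the cost $d^2$, and $W$ is
the associated Wasserstein distance. An \emph{optimal geodesic plan} is a
finite measure $\Pi$ on constant speed minimizing geodesics
$\gamma:[0,1]\to Y$ such that the law of $(\gamma_0,\gamma_1)$ is an
optimal coupling. The law of $\gamma_{1/2}$ is its \emph{midpoint}. For a
finite measure $\nu=\rho m$ with bounded support we write
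$\Ent(\nu)=\Ent(\nu|m)=\int\rho\log\rho\dd m$, and we put
$\Ent(\nu)=+\infty$ if $\nu$ is not absolutely continuous.

\subsubsection{Curvature bounds}
We will verify $\CD(K,N)$ on compact spaces with $K>0$, $N>2$ and
$K\diam(Y)^2\leq1$. In this range Sturm's definition \cite{St} reads as
follows. For all probability measures $\mu_0=\rho_0m$ and $\mu_1=\rho_1m$
there are an optimal coupling $\pi$ and a $W$-geodesic $\mu_t=\rho_tm$
joining them such that, for all $t\in[0,1]$ and $N'\geq N$,
\begin{equation}\label{eq:CD}
  \int\rho_t^{1-\frac1{N'}}\dd m\geq
  \int\Big[\tau^{(1-t)}_{K,N'}(\theta)\rho_0(p_0)^{-\frac1{N'}}
  +\tau^{(t)}_{K,N'}(\theta)\rho_1(p_1)^{-\frac1{N'}}\Big]\dd\pi(p_0,p_1).
\end{equation}
Here $\theta=d(p_0,p_1)$ and
\[
  \tau^{(t)}_{K,N'}(\theta)
  =t\Big(\frac{\sin t\alpha}{t\sin\alpha}\Big)^{1-\frac1{N'}},
  \qquad \alpha=\theta\sqrt{K/(N'-1)} .
\]
The condition gets weaker as $K$ decreases and is unchanged if $m$ is
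multiplied by a constant. Multiplying $d$ by $L$ replaces $K$ by $K/L^2$.

From $\CD(K,\infty)$ we need only the following consequence. If
$\nu^-,\nu^+$ have the same finite mass, bounded supports and bounded
densities, then some optimal geodesic plan $\Pi$ from $\nu^-$ to $\nu^+$
has a midpoint $\nu$ with
\begin{equation}\label{eq:CDinfty}
  \Ent(\nu)\leq\frac12\Ent(\nu^-)+\frac12\Ent(\nu^+)
  -\frac K8\int d(\gamma_0,\gamma_1)^2\dd\Pi .
\end{equation}
This is usually stated for probability measures, and the general case
follows by normalizing. The space is \emph{essentially non-branching}
\cite{RS} if every optimal geodesic plan between absolutely continuous
measures with finite second moments is concentrated on a set of geodesics
no two of which agree on an initial interval.

A compact connected Finsler manifold with a smooth positive measure and
$\Ric_\infty\geq K$ satisfies \eqref{eq:CDinfty}, whether or not it is
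reversible \cite[Thm.~1.2]{Oh}. Its geodesics do not branch in either
time direction. Recall also that $\Ric_N\geq K$ implies
$\Ric_\infty\geq K$ when $N$ is at least the dimension.

\subsubsection{Approximation}
We treat all notions of convergence at once.

\begin{definition}\label{def:smoothable}
  A compact metric measure space $(X,d,m)$ is \emph{$K'$-smoothable} if
  there are essentially non-branching $\CD(K',\infty)$ spaces
  $(Y_i,d_i,m_i)$, Borel sets $G_i\subset Y_i$ and Borel maps
  $f_i:G_i\to X$ such that, as $i\to\infty$,
  \begin{itemize}
  \item[(a)] $\sup_{p,p'\in G_i}|d(f_i(p),f_i(p'))-d_i(p,p')|\to0$,
  \item[(b)] $(f_i)_\#(m_i|_{G_i})\to m$ weakly,
  \item[(c)] $m_i(\{p\notin G_i: d_i(G_i,p)\leq R\})\to0$ for every $R>0$.
  \end{itemize}
  We also allow $Y_i=G_i$ to be a compact non-reversible Finsler manifold
  with $\Ric_\infty\geq K'$.
\end{definition}

Measured Gromov--Hausdorff convergence gives (a)--(c) with $G_i=Y_i$.
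Pointed measured Gromov convergence \cite{GMS} gives isometric embeddings
of all spaces in a common one, in which $m_i\to m$ against bounded
continuous functions with bounded support. Then (a)--(c) hold with
$G_i=\{p\in Y_i: d(p,X)<\eta_i\}$, where $\eta_i\to0$ slowly enough, and
with $f_i$ a Borel nearest point map.

\subsection{The quotient of a pyramid}

We write points of $\R^3$ as $z=(x,y,h)$ and the first two basis vectors
as $e_x,e_y$. The Euclidean norm is $|\cdot|$. We use the norm and the
isometry
\[
  \norm{(x,y,h)}=\sqrt{\max(|x|,|y|)^2+h^2},\qquad T(x,y,h)=(-y,x,h).
\]
Let $\Omega$ be either the pyramid or its base,
\[
  \Omega_3=\{|x|\leq h,\ |y|\leq h,\ h\leq1\},\qquad
  \Omega_2=\Omega_3\cap\{h=1\},
\]
and let $n\in\{3,2\}$ be its dimension. Fix $N>n$ and put $q=N-n$. For a
small $\delta>0$, depending only on $q$, we set
\begin{gather*}
  \varphi(x,y)=(x^2-y^2)^2+\tfrac16(x^2+y^2),\qquad
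  \Phi(z)=\varphi(x/h,y/h),\\
  g=\sqrt h\,e^{-\delta\Phi},\qquad \tm=g^q\Leb^n|_\Omega .
\end{gather*}
The set $\Omega$ and the measure $\tm$ are invariant under $T$. Our
example is the quotient $X=X_n=\Omega/\langle T\rangle$, with projection
$P:\Omega\to X$ and
\[
  d(Pz,Pz')=\min_{0\leq k\leq3}\norm{z-T^kz'},\qquad m=\tfrac14P_\#\tm .
\]
It is compact and geodesic, and $m$ has full support. The space $X_2$ is
a closed disc and $X_3$ is the topological cone over it.

We call a measure or a set \emph{symmetric} if it is invariant under $T$,
where $T$ acts diagonally on pairs. Transport on $X$ is handled through
symmetric lifts, as in Lott--Villani \cite{LV} and, for the Euclidean
cones of angle $\pi$ and $\pi/2$, in Erbar--Juillet
\cite[Lemma 3.1 and Section 3.4]{EJ}.

\begin{lemma}\label{lem:lift}
  The map $P_\#$ is a $W$-isometry from the symmetric probability
  measures on $\Omega$ onto the probability measures on $X$. An optimal
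  coupling of two symmetric measures projects to an optimal coupling, and
  satisfies $d(Pz_0,Pz_1)=\norm{z_1-z_0}$ almost everywhere.
\end{lemma}

\begin{proof}
  Every measure on $X$ has exactly one symmetric lift, and $P_\#$ does
  not increase $W$. Given a coupling on $X$, lift each pair measurably to
  a pair at the same distance and average over the powers of $T$. This
  gives a coupling of the symmetric lifts with the same cost. So $P_\#$
  is an isometry. The second claim follows from this and from
  $d(Pz_0,Pz_1)\leq\norm{z_1-z_0}$.
\end{proof}

\section{Curvature bound for the quotient}\label{sec:CD}

In this section we show that $X$ satisfies $\CD(\kappa,N)$ for some
$\kappa>0$. The general scheme is due to Rajala \cite{Raj}: select an
optimal coupling by a secondary minimization, as in \cite{AKP}, split it
into horizontal, vertical and diagonal parts, and use a non-affine
midpoint map with triangular Jacobian. The new ingredient is that the
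midpoint map depends on the coupling and is discontinuous across a cut,
whose existence is forced by the symmetry.

\subsection{Preliminaries}

We need two density formulas for monotone couplings.

\begin{lemma}\label{lem:jac}
  Let $\pi$ be a finite, compactly supported measure on $\R^k\times\R^k$
  whose marginals have Lebesgue densities $f_0,f_1$. Assume that $\pi$ is
  concentrated on a set that is cyclically monotone for the cost
  $|\xi_1-\xi_0|^2$.
  \begin{itemize}
  \item[(i)] Outside a $\pi$-null set, each of $\xi_0$, $\xi_1$ and
    $\bar\xi=(\xi_0+\xi_1)/2$ determines the pair $(\xi_0,\xi_1)$. The
    law of $\bar\xi$ has a density $f$, and $\pi$-a.e.
    \[
      f(\bar\xi)^{-1/k}\geq
      \tfrac12\big(f_0(\xi_0)^{-1/k}+f_1(\xi_1)^{-1/k}\big).
    \]
  \item[(ii)] Let $k=1$ and let $F$ be a $C^1$ function with positive
    partial derivatives $\partial_0F,\partial_1F$ on a compact rectangle
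    carrying $\pi$. Then $F_\#\pi$ has a density $f$, and $\pi$-a.e.
    \[
      \frac1{f(F(\xi_0,\xi_1))}=\frac{\partial_0F(\xi_0,\xi_1)}{f_0(\xi_0)}
      +\frac{\partial_1F(\xi_0,\xi_1)}{f_1(\xi_1)} .
    \]
  \end{itemize}
\end{lemma}

\begin{proof}
  Part (i) is Brenier's theorem together with McCann's Jacobian estimate
  for displacement interpolation \cite{McC}. For (ii) normalize the mass
  to $1$. Then $\pi$ is the law of the pair of quantile functions
  $(Q_0,Q_1)$ on $(0,1)$, and $Q=F(Q_0,Q_1)$ is the quantile function of
  $F_\#\pi$. The increments of $Q$ dominate a fixed multiple of those of
  $Q_0$, so $Q_0$ is a Lipschitz function of $Q$. Since Lipschitz
  functions preserve null sets, $F_\#\pi$ has a density $f$.
  Differentiating the distribution functions gives $Q'=1/f(Q)$ and
  $Q_j'=1/f_j(Q_j)$ almost everywhere, and the chain rule gives the claim.
\end{proof}

\subsection{Structure of symmetric optimal couplings}

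Fix symmetric probability measures $\mu_0=\rho_0\tm$ and
$\mu_1=\rho_1\tm$. Take Lipschitz Kantorovich potentials $\psi_0,\psi_1$
for them, so that $\psi_0(z_0)+\psi_1(z_1)\leq\norm{z_1-z_0}^2$. After
averaging we may assume that they are $T$-invariant. The set $\Gamma$
where equality holds is compact and symmetric, and the optimal couplings
are exactly the couplings concentrated on $\Gamma$. Permuting the targets
of finitely many pairs in $\Gamma$ cannot decrease their total cost. If it
leaves the cost unchanged, the new pairs lie in $\Gamma$ as well.

Among the optimal couplings let $\pi$ minimize $\int|z_1-z_0|^2\dd\pi$.
After averaging we may assume that $\pi$ is symmetric. It is optimal for
the lower semicontinuous cost that equals $|z_1-z_0|^2$ on $\Gamma$ and
$+\infty$ elsewhere. Hence it is concentrated on a Borel set
$S\subset\Gamma$ that is cyclically monotone for this cost
\cite[Thm.~6.1.4]{AGS}. Removing a null set, we may take $S$ to be
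$\sigma$-compact and symmetric, and such that none of its pairs contains
the apex $0$. For $(z_0,z_1),(z_0',z_1')\in S$ we then have
\begin{multline}\label{eq:mono}
  \norm{z_1'-z_0}^2+\norm{z_1-z_0'}^2\leq\norm{z_1-z_0}^2+\norm{z_1'-z_0'}^2\\
  \Longrightarrow\quad\langle z_0-z_0',z_1-z_1'\rangle\geq0 .
\end{multline}

We write a pair as
\[
  z_0=\bar z-u,\quad z_1=\bar z+u,\qquad
  \bar z=(\bar x,\bar y,\bar h),\quad u=(u_x,u_y,u_h).
\]
It is \emph{horizontal} if $|u_x|>|u_y|$, \emph{vertical} if
$|u_x|<|u_y|$, and \emph{diagonal} otherwise. The map $T$ exchanges the
first two types. To a horizontal pair we attach the open segment
\[
  I(z_0,z_1)=\{\bar z+se_y:\ |s|<|u_x|-|u_y|\}\subset\R^3 .
\]
For a vertical pair we define $I$ in the same way with $x$ and $y$
exchanged, and for a diagonal pair we put $I=\{\bar z\}$. In all cases,
every point of $I(z_0,z_1)$ is a midpoint of $z_0$ and $z_1$ for
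$\norm\cdot$.

\begin{lemma}\label{lem:cross}
  Let $(z_0,z_1),(z_0',z_1')\in S$ with
  $I(z_0,z_1)\cap I(z_0',z_1')\neq\emptyset$.
  \begin{itemize}
  \item[(i)] If both pairs are diagonal, they are equal.
  \item[(ii)] If the first pair is horizontal, then the second is not
    vertical, $z_0'-z_0$ and $z_1'-z_1$ are multiples of $e_y$, and
    $(y_0'-y_0)(y_1'-y_1)\geq0$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Let $w$ be a common point. Put $v_0=w-z_0$ and $v_1=z_1-w$, and define
  $v_0',v_1'$ likewise. Then $\norm{v_j}=\norm u=:L$ and
  $\norm{v_j'}=\norm{u'}=:L'$ for $j=0,1$. Since both pairs lie in
  $\Gamma$,
  \[
    4L^2+4L'^2\leq\norm{v_0+v_1'}^2+\norm{v_0'+v_1}^2
    \leq2(L+L')^2\leq4L^2+4L'^2 .
  \]
  So $L=L'$ and $\norm{v_0+v_1'}=\norm{v_0'+v_1}=2L$. Moreover,
  \eqref{eq:mono} gives $\langle z_0-z_0',z_1-z_1'\rangle\geq0$. In case
  (i) we have $\bar z=\bar z'$, so this scalar product is $-|u-u'|^2$ and
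  the pairs are equal.

  In case (ii), note that the segments $[v_0,v_1']$ and $[v_1,v_0']$ lie
  in the sphere of radius $L$. Near $v_0$ and near $v_1$ we have
  $|y|<|x|$, so the squared norm equals $x^2+h^2$ there. By strict
  convexity, $x$ and $h$ are constant on both segments. Thus the four
  vectors $v_0,v_1,v_0',v_1'$ have the same $x$- and $h$-components,
  namely $u_x$ and $u_h$. Hence $z_0'-z_0$ and $z_1'-z_1$ are multiples of
  $e_y$, and the scalar product above is $(y_0'-y_0)(y_1'-y_1)$. Finally,
  $u_x'=u_x$, $u_h'=u_h$ and $L=L'$ imply $|u_y'|\leq|u_x'|$.
\end{proof}

Now we use the symmetry. Let $U$ be the union of the segments
$I(z_0,z_1)$ over all horizontal pairs in $S$. This is a $\sigma$-compact
set with $T^2U=U$. The corresponding union over the vertical pairs is
$TU$, so Lemma \ref{lem:cross} gives $U\cap TU=\emptyset$. As
$T(x,-x,h)=(x,x,h)$, these two points cannot both lie in $U$. Therefore
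the Borel function
\[
  \beta(x,h)=\begin{cases}x&\text{if }(x,x,h)\notin U,\\
    -x&\text{otherwise}\end{cases}
\]
satisfies
\begin{equation}\label{eq:cut}
  (x,\beta(x,h),h)\notin U,\qquad |\beta(x,h)|=|x|,\qquad
  \beta(-x,h)=-\beta(x,h).
\end{equation}
We call the graph of $\beta$ the \emph{cut}.

\subsection{Stretching the midpoints towards the cut}

Let $(z_0,z_1)\in S$ be horizontal. By \eqref{eq:cut}, its segment $I$
lies either in $\{y<\beta(\bar x,\bar h)\}$ or in
$\{y>\beta(\bar x,\bar h)\}$. We put $\omega=1$ in the first case and
$\omega=-1$ in the second. For a parameter $\eps\in(0,1/10]$, to be fixed
in Lemma \ref{lem:weight}, we define
\[
  M(z_0,z_1)=(\bar x,F_\omega,\bar h),\qquad
  F_\omega=\bar y+\eps\,\frac{u_x^2-u_y^2}{\bar h^2}\,(\bar y+\omega\bar h).
\]
On vertical pairs we put $M=T\circ M\circ T^{-1}$, and on diagonal pairs
$M=\bar z$. By \eqref{eq:cut}, applying $T^2$ changes the sign of
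$\omega$, so $M$ commutes with $T^2$ on horizontal pairs. It follows that
$M$ commutes with $T$ on all of $S$.

For any two points of $\Omega$, the numbers
$|u_x|,|u_y|,|u_h|,|\bar x|,|\bar y|$ are at most $\bar h$. Regard
$F_\omega$ as a polynomial in $(y_0,y_1)\in[-h_0,h_0]\times[-h_1,h_1]$,
the other coordinates being fixed. The quantities
\begin{equation}\label{eq:aj}
  a_j:=2\frac{\partial F_\omega}{\partial y_j}
  =1+\eps\frac{u_x^2-u_y^2}{\bar h^2}
  +(-1)^j\,2\eps\frac{u_y(\bar y+\omega\bar h)}{\bar h^2},\qquad j=0,1,
\end{equation}
satisfy $|a_j-1|\leq5\eps\leq1/2$ on this whole rectangle. So $F_\omega$
is strictly increasing in each variable.

\begin{lemma}\label{lem:inj}
  The Borel map $M$ is injective on $S$, and
  $M(z_0,z_1)\in I(z_0,z_1)\cap\Omega$ for all $(z_0,z_1)\in S$.
\end{lemma}

\begin{proof}
  It suffices to prove the second claim for a horizontal pair. We have
  $|F_\omega-\bar y|\leq4\eps(|u_x|-|u_y|)$, so $M\in I$. If $\omega=1$,
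  then $-\bar h\leq\bar y\leq F_\omega<\beta(\bar x,\bar h)\leq\bar h$, so
  $M\in\Omega$. The case $\omega=-1$ is symmetric.

  Suppose that two pairs have the same image. Then Lemma \ref{lem:cross}
  applies, and we are done if both are diagonal. Otherwise we may assume,
  after applying $T$, that the first is horizontal. The two pairs then
  differ only in their $y$-coordinates. If the second is horizontal, it
  has the same $\omega$ as the first, because the two segments meet. If it
  is diagonal, then $F_\omega(y_0',y_1')=\bar y'$. In both cases
  $F_\omega(y_0,y_1)=F_\omega(y_0',y_1')$. Since
  $(y_0'-y_0)(y_1'-y_1)\geq0$, strict monotonicity shows that the pairs
  are equal.
\end{proof}

The next lemma says that the stretching compensates for the failure of $g$
to be concave.

\begin{lemma}\label{lem:weight}
  There is an absolute constant $C_0$ such that the following holds if
  $\eps=qC_0\delta$ and $\delta$ is small enough in terms of $q$. Let
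  $(z_0,z_1)\in S$ be either horizontal, with $a_0,a_1$ given by
  \eqref{eq:aj}, or diagonal, with $a_0=a_1=1$. Then
  \begin{equation}\label{eq:weight}
    \tfrac12\big(g(z_0)a_0^{-1/q}+g(z_1)a_1^{-1/q}\big)
    \leq\Big(1-\frac{\delta}{32}|u|^2\Big)\,g\big(M(z_0,z_1)\big).
  \end{equation}
\end{lemma}

\begin{proof}
  Dilating $z_0,z_1,M$ by the factor $1/\bar h\geq1$ leaves $a_j$ and
  $g(z_j)/g(M)$ unchanged and does not decrease $|u|$. So we may assume
  that $\bar h=1$, the points now lying in the cone $\{|x|,|y|\leq h\}$.
  Put
  \[
    s=u_h\in[-1,1],\qquad v^2=u_x^2+u_y^2\leq2,\qquad b=u_x^2-u_y^2\in[0,1].
  \]
  We claim that, for an absolute constant $C_0$,
  \begin{gather}
    |\Phi(z_j)-\Phi(\bar z)|\leq C_0|u|,\qquad
    |\Phi(M)-\Phi(\bar z)|\leq C_0\eps|u|^2,\label{eq:Phi1}\\
    \tfrac12\big(\Phi(z_0)+\Phi(z_1)\big)-\Phi(\bar z)
    \geq\tfrac1{16}v^2-C_0(b+s^2).\label{eq:Phi2}
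  \end{gather}
  The function $\Phi$ is bounded on the cone and smooth on its compact
  convex part $\{1/2\leq h\leq3/2\}$. Together with
  $|M-\bar z|\leq2\eps b$, this proves \eqref{eq:Phi1}, and it proves
  \eqref{eq:Phi2} when $|s|>1/2$. Let $|s|\leq1/2$. On $[-1,1]^2$, the
  second derivative of $\varphi$ in the direction $(u_x,u_y)$ is
  \begin{equation}\label{eq:hess}
    8(xu_x-yu_y)^2+4(x^2-y^2)b+\tfrac13v^2\geq\tfrac13v^2-4b .
  \end{equation}
  Hence on the segment $[z_0,z_1]$ we have, with absolute constants
  $C_1,C_2$,
  \[
    D^2\Phi(u,u)\geq\tfrac4{27}v^2-16b-C_1(|s|v+s^2)
    \geq\tfrac18v^2-C_2(b+s^2).
  \]
  This gives \eqref{eq:Phi2}.

  Now fix $\eps=qC_0\delta$, and let $C$ denote constants depending only
  on $q$. The left-hand side of \eqref{eq:weight} divided by $g(M)$ equals
  \[
    E=\tfrac12\big(\sqrt{1-s}\,e^{\zeta_0}+\sqrt{1+s}\,e^{\zeta_1}\big),
    \qquad \zeta_j=-\delta\big(\Phi(z_j)-\Phi(M)\big)-\tfrac1q\log a_j .
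  \]
  For both types of pairs, $|a_j-1|\leq C\delta|u|$ and
  $\frac12(a_0+a_1)=1+\eps b$. Thus $|\zeta_j|\leq C\delta|u|$ and
  $\frac12(\log a_0+\log a_1)\geq\eps b-C\delta^2|u|^2$. When we combine
  this with \eqref{eq:Phi1} and \eqref{eq:Phi2}, the terms in $b$ cancel
  by the choice of $\eps$, and we get
  \[
    \tfrac12(\zeta_0+\zeta_1)\leq-\tfrac{\delta}{16}v^2+C_0\delta s^2
    +C\delta^2|u|^2 .
  \]
  Using $\frac12(\sqrt{1-s}+\sqrt{1+s})\leq1-s^2/8$ and
  $|\sqrt{1\pm s}-1|\leq|s|$, we conclude that
  \begin{align*}
    E&\leq1-\tfrac18s^2+\tfrac12(\zeta_0+\zeta_1)+C\delta|s||u|+C\delta^2|u|^2\\
     &\leq1-\big(\tfrac1{16}-C_0\delta\big)s^2-\tfrac{\delta}{16}v^2
       +C\delta^2|u|^2 .
  \end{align*}
  For small $\delta$ this is at most $1-\delta|u|^2/32$, and also
  $\eps\leq1/10$.
\end{proof}

\subsection{The curvature-dimension condition}

From now on $\delta$ and $\eps$ are as in Lemma \ref{lem:weight}. We put
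$\kappa=q\delta/(128N)$ and assume that $\kappa\diam(\Omega)^2\leq1$.

\begin{proposition}\label{prop:mid}
  The measure $\mu_{1/2}=M_\#\pi$ is a symmetric $W$-midpoint of $\mu_0$
  and $\mu_1$. It has a density $\rho_{1/2}$ with respect to $\tm$, and
  $\pi$-a.e.
  \begin{equation}\label{eq:pointwise}
    \rho_{1/2}(M)^{-1/N}\geq\big(1+\kappa\norm{z_1-z_0}^2\big)\,
    \frac{\rho_0(z_0)^{-1/N}+\rho_1(z_1)^{-1/N}}2 .
  \end{equation}
\end{proposition}

\begin{proof}
  The first claim holds because $\pi$ is optimal and symmetric and $M$ is
  an equivariant midpoint map. Let $f_j=\rho_jg^q$ be the Lebesgue
  densities of $\mu_j$. We show that $\mu_{1/2}$ has a Lebesgue density
  $f$ such that
  \begin{equation}\label{eq:leb}
    f(M)^{-1/n}\geq\frac12\Big(\frac{a_0}{f_0(z_0)}\Big)^{1/n}
    +\frac12\Big(\frac{a_1}{f_1(z_1)}\Big)^{1/n}
  \end{equation}
  for $\pi$-a.e.\ horizontal or diagonal pair, with $a_j$ as in Lemma
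  \ref{lem:weight}. The vertical pairs are then covered by symmetry.

  It is enough to prove this for the restriction of $\pi$ to each piece of
  a countable Borel partition of $S$. Indeed, restricting $\pi$ can only
  decrease $f_0$ and $f_1$, and the images of different pieces under $M$
  are mutually singular by Lemma \ref{lem:inj}. In the next two paragraphs
  all densities refer to such a restriction. We write $\xi=(x,h)$ if
  $n=3$ and $\xi=x$ if $n=2$.

  \emph{Horizontal pairs.} We choose the pieces so that on each of them
  $\omega$ is constant, and each lies in a product of two balls that
  consists of horizontal pairs only. On such a product the cost equals
  $|\xi_1-\xi_0|^2$. So Lemma \ref{lem:jac}(i) applies to the law of
  $(\xi_0,\xi_1)$. If $k_0,k_1,k$ denote the densities of the laws of
  $\xi_0,\xi_1,\bar\xi$, evaluated at these points, then
  \[
    k^{-1/(n-1)}\geq\tfrac12\big(k_0^{-1/(n-1)}+k_1^{-1/(n-1)}\big).
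  \]
  Moreover, conditioning on $(\xi_0,\xi_1)$ is the same as conditioning on
  any one of $\xi_0,\xi_1,\bar\xi$. Hence the conditional law of
  $(y_0,y_1)$ has marginal densities $f_j/k_j$. It is monotone by
  \eqref{eq:mono}. By Lemma \ref{lem:jac}(ii), applied to $F_\omega$, the
  law of $M$ has a density $f$ and
  \[
    \frac{k}{f(M)}=\frac12\Big(\frac{a_0k_0}{f_0(z_0)}
    +\frac{a_1k_1}{f_1(z_1)}\Big).
  \]
  Raise the last two displays to the powers $(n-1)/n$ and $1/n$ and
  multiply them. H\"older's inequality gives \eqref{eq:leb}.

  \emph{Diagonal pairs.} We use the two pieces $\{u_x=u_y\}$ and
  $\{u_x=-u_y\neq0\}$. On the first, $x-y$ takes the same value at $z_0$,
  $z_1$ and $M$, and on a level set of $x-y$ the cost equals
  $|\xi_1-\xi_0|^2$. Condition on $x-y$ and apply Lemma \ref{lem:jac}(i).
  The density of the law of $x-y$ cancels, and we obtain
  \[
    f(M)^{-1/(n-1)}\geq
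    \tfrac12\big(f_0(z_0)^{-1/(n-1)}+f_1(z_1)^{-1/(n-1)}\big).
  \]
  By concavity of the power $(n-1)/n$, this implies \eqref{eq:leb} with
  $a_0=a_1=1$. For the second piece use $x+y$.

  To conclude, we write $\rho_{1/2}^{-1/N}=(f^{-1/n})^{n/N}g^{q/N}$ and
  recall that $n+q=N$. By \eqref{eq:leb}, \eqref{eq:weight} and H\"older's
  inequality, in which the factors $a_j$ cancel,
  \[
    \rho_{1/2}(M)^{-1/N}\geq\Big(1-\frac\delta{32}|u|^2\Big)^{-q/N}\,
    \frac{\rho_0(z_0)^{-1/N}+\rho_1(z_1)^{-1/N}}2 .
  \]
  Since $\norm{z_1-z_0}\leq2|u|$, this gives \eqref{eq:pointwise}.
\end{proof}

\begin{theorem}\label{thm:CD}
  For all sufficiently small $\delta>0$, the space $(X,d,m)$ satisfies
  $\CD(\kappa,N)$.
\end{theorem}

\begin{proof}
  By Lemma \ref{lem:lift} it suffices to prove \eqref{eq:CD} on
  $(\Omega,\norm\cdot,\tm)$ for symmetric $\mu_0,\mu_1$, along a geodesic
  of symmetric measures. Iterating Proposition \ref{prop:mid} defines
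  $\mu_t$ for dyadic $t$, and this family extends by continuity to such a
  geodesic. Let $\pi$ be the coupling used in the first step. Fix
  $N'\geq N$ and put $H(t)=\int\rho_t^{1-1/N'}\dd\tm$, where $\rho_t$ is
  the density of the absolutely continuous part of $\mu_t$.

  Write $\theta=\norm{z_1-z_0}$. Since $N>2$ and $\kappa\theta^2\leq1$, we
  have $(1+\kappa\theta^2)^{N/N'}\geq1+\kappa\theta^2/N'$. Raising
  \eqref{eq:pointwise} to the power $N/N'$, using concavity and
  integrating, we find
  \begin{gather*}
    H(\tfrac12)\geq\tfrac12\big(H(0)+H(1)+Z\big),\\
    Z=\frac{\kappa}{N'}\int\theta^2
    \big(\rho_0(z_0)^{-1/N'}+\rho_1(z_1)^{-1/N'}\big)\dd\pi .
  \end{gather*}
  In the same way, at each later step the value of $H$ at the new midpoint
  is at least the mean of its values at the two endpoints. So on
  $[0,\frac12]$ and on $[\frac12,1]$ the function $H$ lies above its chord
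  at dyadic times, and therefore
  \begin{equation}\label{eq:H}
    H(t)\geq(1-t)H(0)+tH(1)+\min(t,1-t)\,Z .
  \end{equation}
  The functional $\mu\mapsto\int\rho^{1-1/N'}\dd\tm$ is weakly upper
  semicontinuous \cite{LV,St}, so \eqref{eq:H} holds for all $t$. Letting
  $N'\to\infty$ gives $\int\rho_t\dd\tm\geq1$. Hence every $\mu_t$ is
  absolutely continuous.

  Finally let $\alpha^2=\kappa\theta^2/(N'-1)\leq1$. The function
  $t\mapsto\sin(t\alpha)/\sin\alpha$ is at least $t$ on $[0,1]$ and has
  second derivative at least $-\alpha^2$. Thus
  \[
    \tau^{(t)}_{\kappa,N'}(\theta)\leq\frac{\sin t\alpha}{\sin\alpha}
    \leq t+\frac{\alpha^2}2t(1-t)
    \leq t+\frac{\kappa\theta^2}{N'}\min(t,1-t),
  \]
  and \eqref{eq:H} implies \eqref{eq:CD}.
\end{proof}

\begin{remark}
  Some authors require that the coupling and the geodesic in
  \eqref{eq:CD} come from the same geodesic plan. This makes no difference
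  here. If $(z_0,z_1)\in\Gamma$ and $z_0$ is an interior point of
  differentiability of $\psi_0$, then $d\psi_0(z_0)$ is a subgradient of
  $\norm{z_1-\cdot}^2$, so its dual norm is $2\norm{z_1-z_0}$. Thus
  $\theta$ is almost everywhere a fixed function of $z_0$, and likewise of
  $z_1$. So the right-hand side of \eqref{eq:CD} is the same for all
  optimal couplings.
\end{remark}

\section{Obstruction to smoothing}\label{sec:obstruction}

In this section we show that a smoothing of $X$ would force a curvature
bound along entire vertical segments of $\Omega$. The argument is modelled
on the proofs of the local-to-global property and of the lifting to
covers for non-branching spaces, due to Sturm \cite{St} and Bacher--Sturm
\cite{BS}. We have no topological information on the approximating spaces,
so we replace the covering space by a measurable one and choose the cost
accordingly.

\subsection{Separation of midpoints}

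Non-branching is used only through the following known fact, compare
\cite{Kell}. We include the short proof.

\begin{lemma}\label{lem:sep}
  Let $Y$ be essentially non-branching or a compact Finsler manifold. Let
  $\Pi+\Pi'$ be an optimal geodesic plan between absolutely continuous
  measures with bounded supports. If the initial measures of $\Pi$ and
  $\Pi'$ are mutually singular, then so are their midpoints.
\end{lemma}

\begin{proof}
  Modify $\Pi+\Pi'$ by making the two halves of $\gamma$ conditionally
  independent given $\gamma_{1/2}$. The new measure has the same initial
  and final measures and the same kinetic energy, so it is again an
  optimal geodesic plan. Under this plan the second half of $\gamma$
  almost surely determines the first. In the Finsler case this is
  uniqueness for the geodesic equation. Otherwise it is essential
  non-branching, applied to the reversed plan. By conditional
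  independence, $\gamma_0$ is then almost surely a function of
  $\gamma_{1/2}$. The modification did not change the law of
  $(\gamma_0,\gamma_{1/2})$, so the same is true under $\Pi+\Pi'$. The
  claim follows.
\end{proof}

\subsection{Unfolding the approximating spaces}

Write $\tm=e^{-V}\Leb^n|_\Omega$, that is, $V=-q\log g$. Let
$\lambda\in(0,1/2]$ if $n=3$, and $\lambda=1$ if $n=2$. We consider the
slab
\[
  A=\{z\in\Omega:\ \lambda/10\leq x\leq\lambda/5,\
  \lambda\leq h\leq2\lambda\}
\]
and the probability measure $\mu=\tm|_A/\tm(A)$. Note that $A$ runs
through the whole of $\Omega$ in the $y$-direction.

\begin{proposition}\label{prop:obstruction}
  If $X$ is $K'$-smoothable, then $\int\partial_x^2V\dd\mu\geq K'$.
\end{proposition}

\begin{proof}
  Put $r=\lambda/1000$, and let $B(z,R)$ denote closed balls in $\Omega$.
  For $z\in A$ and $k=1,2,3$ we have $\norm{z-T^kz}\geq|x|\geq100r$. Hence
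  the four rotated copies of $B(z,21r)$ are disjoint, and $P$ maps this
  ball isometrically onto the ball of the same radius around $Pz$.

  Fix $\ell>0$ with $\ell<r/2$ and $8\ell<(10r)^2$. Let
  $A^\pm\subset\Omega$ and $\mu^\pm$ be the translates of $A$ and $\mu$ by
  $\pm\ell e_x$. We will prove that
  \begin{equation}\label{eq:goal}
    -\log\tm(A)\leq\tfrac12\Ent(\mu^-|\tm)+\tfrac12\Ent(\mu^+|\tm)
    -\tfrac12K'\ell^2 .
  \end{equation}
  Since
  \[
    \Ent(\mu^\pm|\tm)=-\log\tm(A)+\int\big(V(z\pm\ell e_x)-V(z)\big)\dd\mu(z),
  \]
  the proposition follows from \eqref{eq:goal} as $\ell\to0$. Let
  $Y_i,G_i,f_i$ be as in Definition \ref{def:smoothable}. Below, $o(1)$
  refers to $i\to\infty$ with $\ell$ fixed.

  \medskip
  \emph{The measurable cover.} Let
  $\hat Y_i=\{(p,z)\in G_i\times\Omega: f_i(p)=Pz\}$. We equip it with the
  measure
  \[
    \hat m_i=\int_{G_i}\sum_{k=0}^3\delta_{(p,T^kz(p))}\dd m_i(p),
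  \]
  where $z(p)$ is any lift of $f_i(p)$ and $\delta_{(p,z)}$ is a Dirac
  mass. By (b), the $\Omega$-marginal of $\hat m_i$ converges weakly to
  $\tm$. Over any ball $B(z,21r)$ with $z\in A$, the projection
  $\hat Y_i\to Y_i$ is injective and maps $\hat m_i$ to a restriction of
  $m_i$.

  The densities $\varrho^\pm$ of $\mu^\pm$ with respect to $\tm$ are
  bounded, vanish outside $A^\pm$ and are continuous $\tm$-almost
  everywhere. For large $i$, let $\mu_i^\pm$ be the measure
  $\varrho^\pm(z)\hat m_i$, normalized to mass $1$. The normalizing
  constants tend to $1$, the $\Omega$-marginals of $\mu_i^\pm$ converge to
  $\mu^\pm$, and
  \begin{equation}\label{eq:entconv}
    \Ent(\mu_i^\pm|\hat m_i)\to\Ent(\mu^\pm|\tm).
  \end{equation}

  \medskip
  \emph{Transport on the cover.} Put
  $\chi(z,z')=\max(\norm{z'-z}-10r,0)$. Let $\pi_i$ be an optimal coupling
  of $\mu_i^-$ and $\mu_i^+$ for the continuous cost
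  $d_i(p,p')^2+\chi(z,z')$ on $(Y_i\times\Omega)^2$. By (a), on
  $\hat Y_i\times\hat Y_i$ this cost differs uniformly by $o(1)$ from
  \[
    c(z,z')=d(Pz,Pz')^2+\chi(z,z').
  \]
  The translation from $\mu^-$ to $\mu^+$ has $c$-cost $4\ell^2$. The
  optimal $c$-cost is weakly continuous in the marginals, and every
  coupling of the $\Omega$-marginals of $\mu_i^\pm$ lifts to a coupling of
  $\mu_i^\pm$. Hence $\int c\dd\pi_i\leq4\ell^2+o(1)$.

  Consider on $A^-\times\Omega$ the continuous function
  \[
    D(z,z')=c(z,z')-4\ell(x'-x)+4\ell^2 .
  \]
  If $\norm{z'-z}\leq10r$, then $c=\norm{z'-z}^2$ and
  \[
    D=\big(\norm{z'-z}^2-(x'-x)^2\big)+(x'-x-2\ell)^2 .
  \]
  If $\norm{z'-z}>10r$, then $c\geq(10r)^2$. Indeed, either
  $\norm{z'-z}\leq20r$ and $d(Pz,Pz')=\norm{z'-z}$, or $\chi\geq10r$.
  Since $|x'-x|\leq2$, we get $D>0$ in this case. Altogether $D\geq0$, and
  \begin{equation}\label{eq:zero}
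    D(z,z')=0\quad\Longleftrightarrow\quad\norm{z'-z}=x'-x=2\ell .
  \end{equation}
  As $\int(x'-x)\dd\pi_i\to2\ell$, we obtain $\int D\dd\pi_i\to0$. In
  particular, the set $E=\{\norm{z'-z}\leq r\}$ satisfies
  \begin{equation}\label{eq:short}
    \pi_i(E)\to1,\qquad\int_Ed_i(p,p')^2\dd\pi_i\to4\ell^2 .
  \end{equation}

  \medskip
  \emph{Cutting the transport into pieces.} Partition $A^-$ into finitely
  many nonempty Borel sets $A_j$ of diameter at most $r$, independent of
  $i$, and choose $b_j\in A_j$. Let $\pi_{ij}$ be the restriction of
  $\pi_i$ to $E\cap\{z\in A_j\}$. On this set $z$ and $z'$ lie in
  $B(b_j,2r)$. Let $\nu_{ij}^\pm$ be the projections to $Y_i$ of the two
  marginals of $\pi_{ij}$. They have uniformly bounded densities, and the
  same entropies as these marginals.

  Call $j\neq k$ \emph{neighbours} if $\norm{b_j-b_k}\leq6r$. For
  neighbours, the set $B(b_j,2r)\cup B(b_k,2r)$ has diameter at most
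  $10r$. So $\chi$ vanishes on all pairs of its points, and $P$ is
  injective on it. Restrictions of optimal couplings are optimal. It
  follows that $\pi_{ij}+\pi_{ik}$ projects to a $d_i^2$-optimal coupling
  on $Y_i$, and that $\nu_{ij}^-\perp\nu_{ik}^-$. For the same reason, each
  $\pi_{ij}$ alone projects to a $d_i^2$-optimal coupling.

  Choose optimal geodesic plans $\Pi_{ij}$ from $\nu_{ij}^-$ to
  $\nu_{ij}^+$ whose midpoints $\nu_{ij}$ satisfy \eqref{eq:CDinfty} with
  the constant $K'$. Each $\Pi_{ij}$ has the same marginals and the same
  cost as the projection of $\pi_{ij}$. So for neighbours
  $\Pi_{ij}+\Pi_{ik}$ is optimal, and Lemma \ref{lem:sep} gives
  \begin{equation}\label{eq:perp}
    \nu_{ij}\perp\nu_{ik}\qquad\text{if $j$ and $k$ are neighbours.}
  \end{equation}
  The function $\rho\log\rho$ is superadditive, so
  $\sum_j\Ent(\nu_{ij}^\pm)$ is at most the entropy of the corresponding
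  marginal of $\pi_i|_E$. The density of this marginal is uniformly
  bounded, and by \eqref{eq:short} it differs from that of $\mu_i^\pm$ by
  $o(1)$ in $L^1(\hat m_i)$. Since the masses of $\hat m_i$ are bounded,
  the two entropies differ by $o(1)$. Summing \eqref{eq:CDinfty} over $j$
  and using \eqref{eq:entconv} and \eqref{eq:short}, we arrive at
  \begin{equation}\label{eq:upper}
    \sum_j\Ent(\nu_{ij})\leq\tfrac12\Ent(\mu^-|\tm)+\tfrac12\Ent(\mu^+|\tm)
    -\tfrac12K'\ell^2+o(1).
  \end{equation}

  \medskip
  \emph{Reassembling the midpoints.} The endpoints of $\Pi_{ij}$-almost
  every geodesic $\gamma$ lie in $G_i$, and their images under $f_i$ have
  unique lifts $z\in A_j$ and $z'\in B(b_j,2r)$. So $\gamma$ has length at
  most $3r+o(1)$, and for large $i$ the measure $\nu_{ij}$ is carried by
  the $1$-neighbourhood of $G_i$. By (b) and (c) this neighbourhood has
  bounded measure, and its part outside $G_i$ has measure $o(1)$. By
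  \eqref{eq:CDinfty} the entropies $\Ent(\nu_{ij})$ are bounded above, so
  the densities of $\nu_{ij}$ are uniformly integrable. Using also
  $\rho\log\rho\geq-1$, we find
  \[
    \nu_{ij}(Y_i\setminus G_i)\to0,\qquad
    \Ent(\nu_{ij}|_{G_i})\leq\Ent(\nu_{ij})+o(1).
  \]
  If $\gamma_{1/2}\in G_i$ and $i$ is large, then $f_i(\gamma_{1/2})$ has
  a unique lift $w\in B(b_j,3r)$. In this way $\nu_{ij}|_{G_i}$ lifts to a
  measure $\hat\nu_{ij}$ on $\hat Y_i$ with the same entropy. These lifts
  are mutually singular. For neighbours this follows from \eqref{eq:perp},
  and otherwise the balls $B(b_j,3r)$ and $B(b_k,3r)$ are disjoint. Hence
  $\hat\nu_i=\sum_j\hat\nu_{ij}$ has mass $1-o(1)$, and
  \begin{equation}\label{eq:sum}
    \Ent(\hat\nu_i|\hat m_i)\leq\sum_j\Ent(\nu_{ij})+o(1).
  \end{equation}

  It remains to locate $\hat\nu_i$. Since $\Pi_{ij}$ and $\pi_{ij}$ have
  the same marginals and the same cost, we have
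  $\int D(z,z')\dd\Pi_{ij}=\int D\dd\pi_{ij}+o(1)\to0$. By (a), both
  $\norm{w-z}$ and $\norm{z'-w}$ equal $\frac12\norm{z'-z}+o(1)$. Suppose
  that $D(z,z')=0$ and that $w\in\Omega$ is an exact midpoint of
  $z\in A^-$ and $z'$. By \eqref{eq:zero}, $w$ then has the same $x$- and
  $h$-coordinates as $z+\ell e_x$, and therefore $w\in A$. By compactness,
  every weak limit point $\nu$ of the $\Omega$-marginals of $\hat\nu_i$ is
  a probability measure on $A$. By Jensen's inequality it satisfies
  $\Ent(\nu|\tm)\geq-\log\tm(A)$. The entropy does not increase under
  push-forward and is jointly lower semicontinuous in its two arguments.
  Thus
  \[
    \liminf_{i\to\infty}\Ent(\hat\nu_i|\hat m_i)\geq-\log\tm(A).
  \]
  Together with \eqref{eq:sum} and \eqref{eq:upper}, this proves
  \eqref{eq:goal}.
\end{proof}

\subsection{Non-smoothability of the examples}

We now evaluate the integral in Proposition \ref{prop:obstruction}.

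\begin{theorem}\label{thm:nonsmooth}
  Let $\delta>0$ be sufficiently small. Then $X_3$ is not $K'$-smoothable
  for any $K'\in\R$, and $X_2$ is not $K'$-smoothable for any
  $K'>-q\delta/8$.
\end{theorem}

\begin{proof}
  We have $\partial_x^2V=q\delta h^{-2}(\partial_x^2\varphi)(x/h,y/h)$,
  where $\partial_x^2\varphi=12x^2-4y^2+\frac13$. For $|x|\leq1/5$,
  \[
    \frac12\int_{-1}^1\partial_x^2\varphi(x,y)\dd y=12x^2-1\leq-\frac{13}{25}.
  \]
  Hence, for small $\delta$ and all $|x|\leq1/5$, the mean of
  $\partial_x^2\varphi(x,\cdot)$ with respect to the probability measure
  on $[-1,1]$ proportional to $e^{-q\delta\varphi(x,y)}\dd y$ is at most
  $-1/2$. On $A$ we have $|x/h|\leq1/5$ and $h\leq2\lambda$. Integrating
  first in $y$, we obtain
  \begin{equation}\label{eq:negative}
    \int\partial_x^2V\dd\mu\leq-\frac{q\delta}{8\lambda^2}.
  \end{equation}
  Now apply Proposition \ref{prop:obstruction}, with $\lambda\to0$ if
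  $n=3$ and with $\lambda=1$ if $n=2$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main1} and \ref{thm:main2}]
  Fix $\delta$ such that Theorems \ref{thm:CD} and \ref{thm:nonsmooth}
  apply. The space $(X_n,Ld,m)$ satisfies $\CD(\kappa/L^2,N)$, and hence
  $\CD(K,N)$ if $L>0$ is small. It is $K'$-smoothable exactly when
  $(X_n,d,m)$ is $L^2K'$-smoothable. For $n=3$ this is never the case. For
  $n=2$ it is not the case once $L$ is so small that $L^2K'>-q\delta/8$.
  As explained after Definition \ref{def:smoothable}, this excludes the
  approximations in (i) and (ii).
\end{proof}

\begin{remark}\label{rem:cover}
  The pyramid $(\Omega_3,\norm\cdot,\tm)$ satisfies $\CD(K',\infty)$ for
  no $K'$. Indeed, by Jensen's inequality every optimal coupling of
  $\mu^-$ and $\mu^+$ is concentrated on $\{\norm{z'-z}=x'-x=2\ell\}$. So
  every midpoint is carried by $A$, and $\CD(K',\infty)$ would give
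  \eqref{eq:goal}. This contradicts \eqref{eq:negative} for small
  $\lambda$.
\end{remark}

\begin{remark}
  The function $\varphi$ was chosen to meet two requirements. Diagonal
  pairs have a unique midpoint, so nothing can be gained for them by
  stretching, and we need $\varphi$ to be strictly convex in the two
  diagonal directions. This is the case $b=0$ of \eqref{eq:hess}. For the
  obstruction we need the integral of $\varphi$ over vertical segments to
  be non-convex in $x$. The product $(x+y)^2(x-y)^2$ is invariant under the
  quarter turn, is convex in each diagonal direction, and has this second
  property. The quadratic term makes the diagonal convexity strict.
\end{remark}

\end{document}
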